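# A short proof of the capacitance approximation for periodic Fabry–Pérot resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ammari, Li, Liu and Shao proved that the Bloch resonances of a one-dimensional periodic medium with small contrast $\delta$ have the form $k_0\pm\sqrt{\lambda\delta}+O(\delta)$ or $k_0+O(\delta)$. Here $\lambda$ runs over the positive eigenvalues of a frequency-dependent capacitance matrix. We give a short, self-contained proof of the full theorem, including multiple eigenvalues and complex $\delta$. Two Schur complements turn the dispersion relation into a small perturbation of a Hermitian eigenvalue problem. The argument also gives bounds uniform in the quasimomentum, and the next term of the expansion for every number of resonators.

## 1. The theorem

A period cell of length $L$ consists of $N\ge1$ resonators of lengths $\ell_a>0$, each followed by a spacing of length $s_a>0$. Fix $r_1,\dots,r_N>0$, and let $\delta\in\mathbb C\setminus\{0\}$ and $\alpha\in\mathbb R$. A number $k\in\mathbb C$ is a *resonance* if there is a function $u\ne0$ such that:

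- $u''+r_a^2k^2u=0$ in the $a$-th resonator, and $u''+k^2u=0$ in the spacings;
- $u$ and its flux are continuous, the flux being $u'/\delta$ in resonators and $u'$ in spacings;
- $u(x+L)=e^{i\alpha L}u(x)$.

Number the layers $j=1,\dots,2N$ and put
$$
(\rho_{2a-1},\tau_{2a-1})=(r_a,\,r_a\ell_a),\qquad (\rho_{2a},\tau_{2a})=(1,\,s_a),\qquad t_j=\rho_j\tau_j .
$$
All layer data are extended $2N$-periodically in $j$. The vector $(u,\text{flux})$ is carried across layer $j$ by
$$
A_j=\begin{pmatrix}\cos\tau_jk&\dfrac{\sin\tau_jk}{k\beta_j}\\[2mm]-k\beta_j\sin\tau_jk&\cos\tau_jk\end{pmatrix},
\qquad
\beta_j=\begin{cases}\rho_j/\delta,&j\text{ odd},\\1,&j\text{ even}.\end{cases}
$$
These matrices are entire in $k$ and have determinant one. The Bloch condition says that $e^{i\alpha L}$ is an eigenvalue of $A_{2N}\cdots A_1$. So the resonances are the zeros of
$$
k\longmapsto \operatorname{tr}(A_{2N}\cdots A_1)-2\cos\alpha L. \tag{1}
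$$
As in [1], they are counted with their multiplicities as zeros of (1).

Fix $k_0\in\mathbb R$ for which the set of *resonant layers*
$$
I=\{j\in\mathbb Z/2N\mathbb Z:\ \tau_jk_0\in\pi\mathbb Z\}
$$
is nonempty, and let $n=|I|$. A *run* is a maximal set of cyclically consecutive elements of $I$. Put
$$
(m_j,w_j)=\begin{cases}(\tau_jk_0/\pi,\ 1/t_j),&j\in I,\\(0,\ 0),&j\notin I,\end{cases}
\qquad
\omega=(-1)^{m_1+\dots+m_{2N}}e^{i\alpha L}.
$$
The *capacitance matrix* $\mathcal C$ is the $N\times N$ matrix that acts on sequences with $q_{a+N}=\omega q_a$ by
$$
(\mathcal Cq)_a=w_{2a-1}\bigl[w_{2a-2}(q_a-q_{a-1})+w_{2a}(q_a-q_{a+1})\bigr]. \tag{2}
$$
In the notation of [1], $\omega=e^{i\gamma L}$ and $\mathcal C=\mathcal C^\gamma(k_0)$.

**Theorem 1.**

**(a)** *The eigenvalues of $\mathcal C$ are real and nonnegative. Let $\lambda_1,\dots,\lambda_M$ be the positive ones, with multiplicity. If $n<2N$, they do not depend on $\alpha$, and $M=\sum\lfloor \nu/2\rfloor$, summed over the lengths $\nu$ of the runs. If $n=2N$, then $M=N$ for $\omega\neq1$ and $M=N-1$ for $\omega=1$.*

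*There are $\varepsilon,\delta_0>0$ such that (b) and (c) hold for all real $\alpha$, all complex $\delta$ with $0<|\delta|<\delta_0$, and either square root $h$ of $\delta$.*

**(b)** *There are exactly $n$ resonances in $|k-k_0|<\varepsilon$. Of these, $2M$ have the form*
$$
k_0\pm h\sqrt{\lambda_l}+O(\delta),\qquad l=1,\dots,M,
$$
*and the other $n-2M$ have the form $k_0+O(\delta)$. The implied constants do not depend on $\alpha$.*

**(c)** *If $n=2N$ and $\omega=1$, the two resonances of the second kind are exactly $k_0$.*

## 2. Earlier work and what is new

For fixed $\alpha$, parts (b) and (c) are the main resonance theorem of Ammari, Li, Liu and Shao [1, Theorem 4.5]. Part (a) is the spectral information from [1, Lemma 4.3] to which that theorem refers.

The subwavelength case $k_0=0$ was studied earlier for finite chains in [2] and for periodic chains in [3]. Transfer matrices and Newton polygons were applied to finite chains in [4]. The finite-chain analogue of Theorem 1 is in [5]. A Lyapunov–Schmidt reduction in two and three dimensions is given in [6]. Its one-dimensional version uses the exterior Dirichlet-to-Neumann map, which has a pole at $k_0\ne0$ when a spacing is resonant.

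To my knowledge, the only earlier proof of the periodic theorem is the one in [1]. It has three main parts.

1. The characteristic polynomial of $\mathcal C$ is expanded over matchings of a cycle, using Cauchy–Binet.
2. The first edge of the Newton diagram of the normalized dispersion function is found by a second expansion over matchings. The two expansions are then compared.
3. The leading polynomial alone does not give the error $O(\delta)$ at a multiple root. That error is obtained for $\delta>0$ from reality of the spectrum and a contour integral. It is then extended to complex $\delta$ through power sums and Newton's identities.

**The new proof needs none of these three parts.** It shows that (1) has the same zeros near $k_0$ as
$$
\det\bigl(z-hH+O(|z|^2+|h|^2)\bigr),\qquad z=k-k_0,
$$
where $H$ is an explicit Hermitian $n\times n$ matrix, essentially a square root of $\mathcal C$. Because the error stays inside the determinant, one elementary estimate both counts and locates the zeros. Multiple eigenvalues, complex $\delta$, $k_0=0$ and $N=1$ need no separate treatment. Uniformity in $\alpha$ and the refinement in Section 4 are also new relative to [1].

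No result of [1] is used, but some ideas should be credited. For $n=2N$, a system equivalent to the eigenvalue equation for $H$ appears in [1, §4.2], where it is derived from the resonance theorem in order to describe eigenmodes. The use of evenness to prove (c) is also from [1]. Identity (4) below is a standard type of transfer-matrix identity; compare [7]. Lemma 2 is the Bauer–Fike argument [8], in a nonlinear form like that of [9]. Both (4) and Lemma 2 are proved here.

## 3. The proof

Matrix norms are Euclidean operator norms, and a scalar stands for that multiple of the identity.

**Lemma 2.** *Let $p\ge2$, $c\ge1$ and $0<\varepsilon\le1/(2c)$. Let $B$ be a normal $n\times n$ matrix with eigenvalues $b_1,\dots,b_n$, and let $E(z)$ be a matrix function holomorphic near the disc $|z|\le\varepsilon$. Suppose that on this disc*
$$
\|B\|\le c|h|,\qquad \|E(z)\|\le c(|z|^p+|h|^p).
$$
*If $h\neq0$ is small enough, then $\det(z-B+E(z))$ has exactly $n$ zeros in $|z|<\varepsilon$, and they can be listed as $b_l+O(|h|^p)$, $l=1,\dots,n$. The smallness threshold and the implied constant depend only on $n,p,c,\varepsilon$.*

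*Proof.* Let $|h|\le1$ and $|z|\le\varepsilon$. Suppose that $z-B+\theta E(z)$ is singular for some $\theta\in[0,1]$. Since $B$ is normal,
$$
\min_l|z-b_l|\le\|E(z)\|\le c(|z|^p+|h|^p).
$$
The right side is at most $|z|/2+c|h|$, so $|z|\le4c|h|$. Substituting this back gives $\min_l|z-b_l|<c'|h|^p$, where $c'=c(2+(4c)^p)$.

Thus, for every $\theta$, the zeros lie in the union of the open discs of radius $c'|h|^p$ about the $b_l$. For small $h$, the closures of these discs lie in $|z|<\varepsilon$. By the argument principle, the number of zeros in each component of the union is independent of $\theta$. At $\theta=0$ it is the number of $b_l$ in that component. Each component has diameter at most $2nc'|h|^p$. ∎

We identify $\mathbb C^{2N}$ with the space of sequences satisfying $x_{j+2N}=\omega x_j$. On it, define the unitary shift $U$ and the Hermitian matrix $K=i(U^*-U)$:
$$
(Ux)_j=x_{j+1},\qquad (Kx)_j=i(x_{j-1}-x_{j+1}).
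$$
Let $I'$ be the complement of $I$, and let subscripts $I,I'$ denote submatrices. Set
$$
T=\operatorname{diag}(t_j)_{j\in I},\qquad H=T^{-1/2}K_{II}T^{-1/2}.
$$
The matrix $H$ is Hermitian, and its norm is bounded independently of $\alpha$.

### Step 1. Put resonators and spacings in the same form

Write $k=k_0+z$ and $\varphi_j=\tau_jk-m_j\pi$. Then $\varphi_j=\tau_jz$ for $j\in I$, while $\sin\varphi_j\ne0$ at $z=0$ for $j\notin I$. Define
$$
X_j=\begin{pmatrix}ih^{-1}\rho_j\sin\varphi_j&\cos\varphi_j\\ \cos\varphi_j&ih\rho_j^{-1}\sin\varphi_j\end{pmatrix},
\qquad
P=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\qquad
\Pi=X_{2N}\cdots X_1 .
$$
For $k\neq0$ and $\Lambda=\operatorname{diag}(1,ik/h)$,
$$
(-1)^{m_j}\Lambda^{-1}A_j\Lambda=\begin{cases}PX_j,&j\text{ odd},\\ X_jP,&j\text{ even}.\end{cases}
$$
The factors $P$ cancel in the product, so $\operatorname{tr}\Pi=(-1)^{\sum m_j}\operatorname{tr}(A_{2N}\cdots A_1)$. By continuity this also holds at $k=0$. Since $\det\Pi=1$, the function (1) is a nonzero constant multiple of
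$$
f(z)=\det(\omega-\Pi)=\omega\,(\omega+\bar\omega-\operatorname{tr}\Pi). \tag{3}
$$

### Step 2. Eliminate all but $n$ unknowns

Let $R,S,C$ be the $2N\times2N$ diagonal matrices with entries $\rho_j$, $\sin\varphi_j$, $\cos\varphi_j$. Then
$$
f(z)=\det\begin{pmatrix}U-ih^{-1}RS&-C\\-C&U-ihR^{-1}S\end{pmatrix}. \tag{4}
$$
Indeed, this matrix sends $V_j=(x_j,y_j)^\top$ to $Y_j=V_{j+1}-X_jV_j$, where $1\le j\le 2N$ and $V_{2N+1}=\omega V_1$. The substitution $V\mapsto(V_1,Y_1,\dots,Y_{2N-1})$ is triangular with unit diagonal. In the new coordinates, $Y_{2N}$ equals $(\omega-\Pi)V_1$ plus a linear function of $Y_1,\dots,Y_{2N-1}$. This gives (4).

In the rest of this step, $(z,h)$ lies in a small neighbourhood of $(0,0)$. The neighbourhood and all bounds are independent of $\alpha$, which enters only through the unitary matrix $U$.

The lower right block in (4) is $U+O(h)$, so it is invertible. Its Schur complement, multiplied by $ih$, is
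$$
\begin{aligned}
F&=RS+ih\bigl(U-C(U-ihR^{-1}S)^{-1}C\bigr)\\
 &=RS+ih(U-CU^*C)+O(h^2).
\end{aligned} \tag{5}
$$
At $z=h=0$, the block $F_{I'I'}$ is the invertible matrix $\operatorname{diag}(\rho_j\sin\tau_jk_0)_{j\notin I}$. It therefore has a bounded inverse nearby. The blocks $F_{II'}$ and $F_{I'I}$ are $O(h)$, because $RS$ is diagonal. So a second Schur complement gives
$$
G=F_{II}-F_{II'}(F_{I'I'})^{-1}F_{I'I}=F_{II}+O(h^2). \tag{6}
$$
If $I'$ is empty, take $G=F$. The matrix $G$ is holomorphic in $z$, and the determinants we have factored out are holomorphic and nonvanishing. Hence, for $h\ne0$, the functions $f$ and $\det G$ have the same zeros near $0$, with the same multiplicities.

For $j\in I$ we have $\rho_j\sin\varphi_j=t_jz+O(z^3)$ and $\cos\varphi_j=1+O(z^2)$. Inserting this into (5) and (6) gives
$$
T^{-1/2}GT^{-1/2}=z-hH+O(|z|^2+|h|^2). \tag{7}
$$

### Step 3. The spectrum of $H$, and part (a)

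Let $J=\operatorname{diag}(w_j)K$, so that $(Jx)_j=iw_j(x_{j-1}-x_{j+1})$. This matrix exchanges odd and even indices, and
$$
(J^2x)_j=w_j\bigl[w_{j-1}(x_j-x_{j-2})+w_{j+1}(x_j-x_{j+2})\bigr].
$$
By (2), the restriction of $J^2$ to the odd indices is $\mathcal C$. Thus $J=\left(\begin{smallmatrix}0&J_1\\J_2&0\end{smallmatrix}\right)$ with $J_1J_2=\mathcal C$. On the other hand, the rows of $J$ outside $I$ vanish, and $J_{II}=T^{-1}K_{II}$ is similar to $H$. Computing $\det(\mu-J)$ in these two ways gives
$$
\det(\mu^2-\mathcal C)=\mu^{2N-n}\det(\mu-H).
$$
The right side has only real roots, so the eigenvalues of $\mathcal C$ are nonnegative. The same identity shows that the eigenvalues of $H$ are
$$
\pm\sqrt{\lambda_1},\ \dots,\ \pm\sqrt{\lambda_M},\quad\text{and }0\text{ with multiplicity }n-2M. \tag{8}
$$

In particular, $n-2M=\dim\ker K_{II}$. This kernel consists of the sequences supported on $I$ with $x_{j-1}=x_{j+1}$ for all $j\in I$.

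If $n=2N$, such a sequence has period two. The kernel then has dimension $2$ if $\omega=1$, and $0$ otherwise.

If $n<2N$, represent each run by consecutive integers. Then $H$ splits into one block per run, and no block involves $\omega$. Number a run $1,\dots,\nu$, so that $x_0=x_{\nu+1}=0$. The equations say that, among $x_0,\dots,x_{\nu+1}$, the even entries vanish and the odd entries are equal. This leaves one free parameter if $\nu$ is odd and none if $\nu$ is even. So $n-2M$ is the number of odd runs, which proves (a).

### Step 4. Parts (b) and (c)

The matrix $hH$ is normal for every complex $h$. Apply Lemma 2 to (7), with $B=hH$ and $p=2$. Together with (8), this proves (b).

Now let $n=2N$ and $\omega=1$. Then $\varphi_j=\tau_jz$ for every $j$, so
$$
X_j(0)=P,\qquad X_j(-z)=-ZX_j(z)Z,\qquad Z=\operatorname{diag}(1,-1).
$$
Hence $f=2-\operatorname{tr}\Pi$ is even in $z$ and vanishes at $0$. So $k_0$ is a resonance of multiplicity at least two. The $2M=2N-2$ resonances of the first kind differ from $k_0$ when $\delta$ is small. The remaining two therefore equal $k_0$. This proves (c) and completes the proof of Theorem 1. ∎

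## 4. A by-product: the next order

This section is not needed for Theorem 1. In [1, §7], the higher-order dispersion of the $O(\delta)$ branches for general $N$ is left open. The caption of [1, Figure 3] also reports an error decaying faster than $\delta$ in a fully resonant example, without a general proof. Keeping one more term in (6) gives the order-$\delta$ dispersion and explains that observation. For finite chains, the order-$\delta$ term of the square-root branches was found in [5].

For $j\notin I$ put
$$
\sigma_j=\frac1{\rho_j\sin\tau_jk_0},\qquad \kappa_j=\frac{\cot\tau_jk_0}{\rho_j},
$$
and put $\sigma_j=\kappa_j=0$ for $j\in I$. Define Hermitian matrices $Q$ and $H_2$ by
$$
(Qx)_j=(\kappa_{j-1}+\kappa_{j+1})x_j-\sigma_{j-1}x_{j-2}-\sigma_{j+1}x_{j+2},
\qquad H_2=T^{-1/2}Q_{II}T^{-1/2}.
$$

**Theorem 3.** *For small $\delta=h^2>0$, the $n$ resonances near $k_0$ are $k_0+b_l+O(|\delta|^{3/2})$, uniformly in $\alpha$, where $b_1,\dots,b_n$ are the eigenvalues of $hH+h^2H_2$. If $n=2N$, the error in Theorem 1(b) is $O(|\delta|^{3/2})$, also for complex $\delta$.*

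*Proof.* Write $O_d$ for $O(|z|^d+|h|^d)$. Let $\Sigma=\operatorname{diag}(\sigma_j)$, and let $S_0,C_0$ be the values of $S,C$ at $z=0$. The term of order $h^2$ in (5) is $h^2CU^*R^{-1}SU^*C$. Also $R^{-1}S_0=\Sigma S_0^2$, and $C_0=1$ on $I$. Therefore
$$
\begin{aligned}
F_{II}&=zT-hK_{II}+h^2(U^*\Sigma S_0^2U^*)_{II}+O_3, &\quad (F_{I'I'})^{-1}&=\Sigma_{I'I'}+O_1,\\
F_{II'}&=ih(U-U^*C_0)_{II'}+O_2, & F_{I'I}&=ih(U-C_0U^*)_{I'I}+O_2 .
\end{aligned}
$$
Since $S_0^2+C_0^2=1$,
$$
\begin{aligned}
&U^*\Sigma S_0^2U^*+(U-U^*C_0)\,\Sigma\,(U-C_0U^*)\\
&\qquad=U\Sigma U+U^*\Sigma U^*-U\Sigma C_0U^*-U^*\Sigma C_0U=-Q .
\end{aligned}
$$
Thus (6) gives
$$
T^{-1/2}GT^{-1/2}=z-hH-h^2H_2+O_3 .
$$
The matrix $hH+h^2H_2$ is Hermitian for real $h$. If $n=2N$, then $H_2=0$, and it is normal for all complex $h$. In both cases, apply Lemma 2 with $p=3$. ∎

For fixed $\alpha$, first-order perturbation theory for Hermitian matrices [10, Chapter II] makes this explicit. It states that the eigenvalues of $H+hH_2$ tending to an eigenvalue $\mu$ of $H$ are $\mu+h\xi+O(h^2)$, where $\xi$ runs over the eigenvalues of the compression of $H_2$ to $\ker(H-\mu)$. So, as $\delta\downarrow0$, the resonances are
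$$
k_0+\mu\sqrt\delta+\xi\delta+O(\delta^{3/2}).
$$
Taking $\mu=0$ gives the order-$\delta$ coefficient of every $O(\delta)$ branch.

For example, let $N=2$ and $I=\{1,2,3\}$. Then $\ker K_{II}$ is spanned by $x=(1,0,1)^\top$, and
$$
\xi=\frac{x^*Q_{II}x}{x^*Tx}=\frac{2(\cos s_2k_0-\operatorname{Re}\omega)}{(r_1^2\ell_1+r_2^2\ell_2)\sin s_2k_0}.
$$
This agrees with the two-resonator computation in [1, Appendix A].
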